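\documentclass[twoside, 11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[sort&compress, numbers]{natbib}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{property}{Property}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bbP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\d{{\rm d}}
\def\id{{\rm id}}
\def\eps{\varepsilon}

\begin{document}

\title{Clustering by Blurring Mean Shift: Inconsistency Results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Blurring Mean Shift, the clustering method of \citet{fukunaga1975}, is inconsistent. On the line, with the biweight or triweight kernel, it fails for every smooth density, every polynomially small bandwidth and every stopping rule: the sample breaks into microscopic clumps that never travel to the modes. With the corresponding product kernels, it fails for a generic Morse density in every dimension. With any smooth, compactly supported radial kernel, the shifts lose the direction of the gradient within $O(\log n)$ iterations.
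\end{abstract}

\section{Introduction}
\label{sec:introduction}

Mean shift clustering comes in two versions. Both take a sample $X_1, \dots, X_n$ from a density $f$ on $\bbR^d$, a kernel $K$ and a bandwidth $h$, and repeatedly replace each point by a weighted average of its neighbors. In the version proposed by \citet{fukunaga1975} in 1975, now called {\em Blurring Mean Shift}, the neighbors move too:
\begin{equation} \label{bms}
X_i(0) = X_i; \quad
X_i(k+1) = \frac{\sum_j K\big((X_j(k) - X_i(k))/h\big)\, X_j(k)}{\sum_j K\big((X_j(k) - X_i(k))/h\big)}, \quad k \ge 0.
\end{equation}
In the version later singled out by \citet{cheng1995}, called {\em Mean Shift}, $X_j(k)$ is replaced by $X_j$ on the right-hand side. The two versions have the same purpose, which is to carry each point to the mode of $f$ at the end of its gradient ascent line.

\citet{arias2022clustering}, building on \cite{arias2016estimation}, proved that Mean Shift and several related methods achieve this when $h \to 0$ and $n h^{d+4}/\log n \to \infty$. They left the blurring version open. It is often regarded as an accelerated Mean Shift (see \cite{carreira2006fast}), but they suspected that it behaves differently.

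We prove that it does, and that it is inconsistent. The first two results below hold for a class of kernels that contains $K(x) \propto \prod_j (1 - x_j^2)_+^p$ for $p = 2, 3, 4$. For $d = 1$ and $p = 3$ this is the triweight kernel, with which Mean Shift is consistent. Here $\alpha > 0$ is arbitrarily small.
\begin{itemize}
\item {\em In dimension one, the method fails for every smooth density} (Theorem~\ref{thm:line}). With probability tending to one, all but $o(n)$ of the points satisfy
\[\sup_{k \ge 0} |X_i(k) - X_i| \le h\, n^{o(1)}, \quad \text{simultaneously for all } h \le n^{-\alpha}.\]
No choice of bandwidth in this range and no stopping rule can help, even if made with knowledge of $f$.
\item {\em In every dimension, the method fails for a generic density} (Theorem~\ref{thm:generic}). Take any bandwidths with $n^{-1/(d+4)+\alpha} \le h \le n^{-\alpha}$. For a residual set of the densities considered in \cite{arias2022clustering}, along a subsequence of sample sizes, no point ever moves by more than $3h$.
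\item {\em With any smooth, compactly supported radial kernel, the method stops following the gradient} (Theorem~\ref{thm:radial}). In every dimension and for every smooth density, there is an iteration of order $\log n$ at which a given point has moved by only $o(h)$ and the direction of its shift is asymptotically uniform on the sphere.
\end{itemize}

The reason is a mismatch of time scales. The gradient of $f$ moves a point by about $h^2$ per iteration. Meanwhile, each iteration multiplies density fluctuations of wavelength comparable to $h$ by a constant larger than one. These fluctuations take over after $O(\log n)$ iterations, long before the gradient has had any effect.

This instability has been noticed before. \citet{wang2012convergent} describe the method by a backward heat equation and argue that it is unstable. With the flat kernel, \eqref{bms} is the opinion model of \citet{hegselmann2002}. For that model and its relatives, the spacing of the clusters has been predicted from linear instability \cite{bennaim2003, garnier2017} and studied in \cite{blondel2009, dey2025}. The closest rigorous work is that of \citet{bruno2025}, on a related particle system on the sphere with a fixed interaction range and uniform initial data. They follow the fastest growing mode over a logarithmic time, and obtain periodic clusters under an assumption on the nonlinear phase. We borrow their division into linear, weakly nonlinear and collapsing phases. Other results on Blurring Mean Shift concern its convergence for a fixed sample \cite{cheng1995, yamasaki2024}, or its large-sample limit for a fixed bandwidth \cite{chen2015}, which is a different notion of consistency.

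Instability does not by itself give inconsistency. Clumps that interact may later merge, and a single sample point caught between two clumps can pull them together. So we have to produce gaps that are wider than $h$ and completely empty. This takes a monotonicity argument for the nonlinear phase, and a proof that no sample point lingers between two clumps. To make use of the resulting local statement, we rely on a change of measure in dimension one, and on Baire's theorem in general.

Section~\ref{sec:setting} fixes the assumptions. Section~\ref{sec:algorithm} studies the iteration near flat and periodic densities. Section~\ref{sec:prototype} treats a prototypical sample, drawn from a density that carries a faint ripple. The three results are derived from this material in Section~\ref{sec:inconsistency}. Section~\ref{sec:discussion} lists the cases that remain open, among them the flat and Gaussian kernels, and the Appendix checks our conditions for specific kernels.

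\section{Setting}
\label{sec:setting}

We write $|\cdot|$ for the maximum norm on $\bbR^d$, $\|\cdot\|$ for the uniform norm of a function, and $Q_r := [-r, r]^d$. Positive constants $C$ and $c$ may change from line to line.

\subsection{The density $f$}
\label{sec:density}

Let $\cF$ be the set of densities on $\bbR^d$ that vanish at infinity and have bounded, uniformly continuous derivatives up to order two. It is complete for the norm $\|\cdot\|_{C^2} + \|\cdot\|_{L^1}$. The densities considered in \cite{arias2022clustering} are the Morse functions in $\cF$, that is, those whose critical points are all non-degenerate. For such a density, the basins of attraction of the modes cover almost all of the mass. A method is {\em consistent} if it moves all but $o_P(n)$ of the sample points to within $o(1)$ of their modes.

We will show that, instead, all but $o_P(n)$ of the points stay within $o(1)$ of their starting positions at all times. This rules out consistency, since the modes form a null set. It also rules out recovery of the partition alone. Indeed, if points are grouped only when their final positions are within $o(1)$ of each other, then the proportion of pairs that are grouped tends to zero, whereas a positive proportion of the pairs share a basin.

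\subsection{The kernel $K$}
\label{sec:kernel}

Throughout, $K$ is an even probability density, supported in $Q_1$, with $K(0) > 0$ and a Lipschitz gradient. Define
\[
F(x) := x K(x), \quad \hat K(\xi) := \int K(x) e^{i \xi \cdot x} \d x, \quad m(\xi) := - \xi \cdot \nabla \hat K(\xi), \quad \lambda := \sup_\xi |1 + m(\xi)|.
\]
We will see that one iteration multiplies a small fluctuation of frequency $\xi$ by $1 + m(\xi)$. Since $m$ is positive near the origin (for $\xi \neq 0$) and vanishes at infinity, $\lambda > 1$ and the supremum is attained.

We call $K$ {\em admissible} if $K(x) = \prod_j \kappa(x_j)$, where $\kappa$ is a one-dimensional kernel as above that is positive and non-increasing on $[0,1)$, and the following three properties hold. Let $m_1(\xi) := -\xi \hat\kappa'(\xi)$.

\begin{property}[\em One wavelength grows fastest]
\label{property:1}
There is $\xi_* > 0$ such that $m_1''(\xi_*) < 0$, $|m_1(\xi)| < m_1(\xi_*)$ for $\xi \ne \pm \xi_*$, and $|m| \le m_1(\xi_*)$ on $\bbR^d$. In particular, $\lambda = 1 + m_1(\xi_*)$.
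\end{property}

\begin{property}[\em That wavelength exceeds the range of the kernel]
\label{property:2}
The number $a := 2\pi/\xi_*$ lies in $(1,2)$. We set $b := a/2$ and $\delta_0 := (a-1)/4$.
\end{property}

\begin{property}[\em The periodized force is concave]
\label{property:3}
The function $G(u) := \sum_{l \in \bbZ} (u + la) \kappa(u + la)$ has a strictly decreasing derivative on $[0,b]$.
\end{property}

\begin{lemma}
\label{lem:kernels}
For $p = 2,3,4$ and every $d \ge 1$, the kernel $K(x) \propto \prod_j (1 - x_j^2)_+^p$ is admissible.
\end{lemma}

The proof is in the Appendix. For the triweight kernel, $1.40 < a < 1.49$.

\subsection{The flow of a measure}
\label{sec:flow}

Until Section~\ref{sec:inconsistency} we measure lengths in units of $h$. The {\em flow} of a locally finite measure $\nu$ is given by $\Phi_0 = \id$ and
\begin{equation} \label{flow}
T_k(z) = z + \frac{\int F(\Phi_k(y) - z)\, \nu(\d y)}{\int K(\Phi_k(y) - z)\, \nu(\d y)}, \qquad \Phi_{k+1} = T_k \circ \Phi_k,
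\end{equation}
with $T_k(z) = z$ if the denominator vanishes. When $\nu$ is a multiple of the empirical measure, this is \eqref{bms}. We use two elementary facts.
\begin{itemize}
\item {\em Locality.} Each step has length at most 1. By induction, the restriction of $T_k$ to $Q_r$ depends only on the restriction of $\nu$ to $Q_{r + 2k + 1}$.
\item {\em Separation is permanent.} If at some time the particles lie in convex sets at mutual distance more than 1, then each particle stays in its set forever.
\end{itemize}
For a signed measure $\vartheta$, let $\|\vartheta\|_*$ be the supremum of $\int \varphi\, \d\vartheta$ over all 1-Lipschitz functions $\varphi$ supported in some cube of side 10. Let $\cH$ be the finite set consisting of $K$, the components of $F$, and their first partial derivatives. These functions are Lipschitz.

\section{Instability: Algorithm}
\label{sec:algorithm}

The results in this section are deterministic. All measures give mass at most $C$ to each unit cube.

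\subsection{Perturbations}

The linearization of \eqref{flow} at the Lebesgue measure is the operator
\[
(A w)(x) := w(x) + \int \nabla F(y - x)\, w(y)\, \d y.
\]

\begin{lemma}
\label{lem:growth}
For the uniform norm, $\|A^k\| \le \Pi(k) \lambda^k$, where $\Pi(k) := C (1+k)^{d+1}$.
\end{lemma}

\begin{proof}
The symbol of $A$ is $I + M(\xi)$, where $M(\xi) = -\nabla \hat K(\xi)\, \xi^\top$ is the Fourier transform of $\nabla F$. As $M^2 = m M$, the symbol of $A^k - I$ is $M \sum_{j<k} (1+m)^j$, whose $L^2$ norm is at most $C k \lambda^k$. The corresponding convolution kernel is supported in $Q_k$, so its $L^1$ norm is at most $C k^{1 + d/2} \lambda^k$.
\end{proof}

Consider two measures $\nu, \tilde\nu$ and two $C^1$ maps $\Phi, \tilde\Phi$ that are within distance 2 of the identity. Let $T, \tilde T$ be defined from them as in \eqref{flow}, and set
\begin{gather*}
w := \tilde\Phi - \Phi, \qquad w^+ := \tilde T \circ \tilde\Phi - T \circ \Phi, \\
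e(x) := \int F(\Phi(y) - \Phi(x))\, (\tilde\nu - \nu)(\d y), \qquad
\eps := \max_{\varphi \in \cH} \sup_z \Big| \int \varphi(\Phi(y) - z)\, (\tilde\nu - \nu)(\d y) \Big|.
\end{gather*}
Note that $\|e\| \le \eps \le C \|\nabla\Phi\| \|\tilde\nu - \nu\|_*$. For two flows, we write $w_k, e_k, \eps_k$ for these quantities at step $k$.

\begin{lemma}
\label{lem:step}
(a) The denominators of $T$ and $\tilde T$ differ by at most $C(\|w\| + \eps)$. If both are at least $c$, then $\nabla T$ is bounded and Lipschitz, with constant $C$, and
\[\|\tilde T - T\|_{C^1} + \|w^+\| \le C (\|w\| + \eps).\]
(b) Suppose that $\Phi$ and $\tilde\Phi$ are within $\beta$ of the identity, and that each of $\nu, \tilde\nu$ is within $\omega$, for $\|\cdot\|_*$, of a measure whose density is within $\beta$ of 1. If $\beta + \omega$ is small enough, then $\|T - \id\|_{C^1} \le C(\beta + \omega)$ and
\begin{gather}
\|w^+ - A w - e\| \le C (\beta + \omega)(\|w\| + \eps) + C \omega \|\nabla w\|, \label{step} \\
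\|\nabla w^+\| \le (1 + C(\beta + \omega)) \|\nabla w\| + C (\|w\| + \eps) \|\nabla \Phi\|. \label{step gradient}
\end{gather}
\end{lemma}

\begin{proof}
For $\varphi \in \cH$, the integrals $\int \varphi(\tilde\Phi(y) - z)\, \tilde\nu(\d y)$ and $\int \varphi(\Phi(y) - z)\, \nu(\d y)$ are bounded and Lipschitz in $z$, and they differ by at most $C\|w\| + \eps$. This gives (a). Comparing with the Lebesgue measure and the identity map gives the bound on $T - \id$ in (b), and \eqref{step gradient} follows by the chain rule.

For \eqref{step}, write $T(\Phi(x)) = \Phi(x) + P(x)/\rho(x)$, and likewise with tildes. Then $P$, $\rho - 1$ and $\tilde\rho - 1$ are $O(\beta + \omega)$, while $\tilde P - P$ and $\tilde\rho - \rho$ are $O(\|w\| + \eps)$. So $w^+ = w + \tilde P - P + O((\beta + \omega)(\|w\| + \eps))$. Since $\nabla F$ is Lipschitz,
\[
\tilde P(x) - P(x) = e(x) + \int \nabla F(y - x) (w(y) - w(x))\, \tilde\nu(\d y) + O(\beta \|w\|).
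\]
Replacing $\tilde\nu$ by the Lebesgue measure costs $O(\beta\|w\| + \omega \|w\| + \omega\|\nabla w\|)$, and $\int \nabla F = 0$.
\end{proof}

From here on $N$ is a large parameter, which will be the number of particles per unit volume, and
\[\ell := \log N, \qquad D := 3d + 10.\]

\begin{lemma}
\label{lem:linear}
Let $k_1 = O(\ell)$. Suppose that $\nu, \tilde\nu$ are as in Lemma~\ref{lem:step}(b), that $\|\Phi_k - \id\| \le \beta$ and $\eps_k \le \eps$ for $k < k_1$, and that $\beta + \omega + \lambda^{k_1} \eps \le \ell^{-D}$. Then, for $N$ large and $k \le k_1$,
\[
\|w_k\| \le \ell^{d+3} \lambda^k \eps, \qquad
\Big\| w_k - \sum_{j<k} A^{k-1-j} e_j \Big\| \le \ell^D (\beta + \omega + \lambda^k \eps) \lambda^k \eps.
\]
\end{lemma}

\begin{proof}
Assume the first bound for all $j < k$. Both flows are then within $\ell^{-2}$ of the identity, so that $\|\nabla\Phi_j\| \le 2$ and, by \eqref{step gradient}, $\|\nabla w_j\| \le \ell^{d+4} \lambda^j \eps$. The right-hand side of \eqref{step} at step $j$ is therefore at most $C \ell^{2d+7} (\beta + \omega + \lambda^j \eps) \lambda^j \eps$. Summing with Lemma~\ref{lem:growth} gives the second bound at $k$. This implies the first, because the sum over $j$ has norm at most $C \ell^{d+2} \lambda^k \eps$.
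\end{proof}

\subsection{Slowly varying densities}

A function $\bar g$ on $\bbR^d$ is {\em $\alpha$-flat} if it is real, extends analytically to the tube $\{|{\rm Im}\, z| < N^\alpha\}$, and satisfies $|\bar g - 1| \le N^{-\alpha}$ there. We denote the flow of $\bar g\, \d x$ by $\bar\Phi_k$.

\begin{lemma}
\label{lem:flat}
If $\bar g$ is $\alpha$-flat, then $\|\bar\Phi_k - \id\|_{C^1} \le N^{-\alpha/2}$ for $k = O(\ell)$ and $N$ large.
\end{lemma}

\begin{proof}
Suppose that the density $g_k$ at time $k$ is analytic on a tube, with $|g_k - 1| \le 2N^{-\alpha}$. The shift
\[v(z) = \int F(y) g_k(z+y) \d y \Big/ \int K(y) g_k(z+y) \d y\]
is analytic and $O(N^{-\alpha})$ on the same tube. After shrinking the tube by $N^{\alpha/2}$, Cauchy's estimate gives $\nabla v = O(N^{-3\alpha/2})$. So $\id + v$ is injective there, and its image contains the tube shrunk by 1 more. On that tube, $g_{k+1} = (g_k / \det(I + \nabla v)) \circ (\id + v)^{-1}$ is analytic, and $\sup |g_{k+1} - 1| \le \sup |g_k - 1| + C N^{-3\alpha/2}$. This can be repeated $O(\ell)$ times, and each step is $O(N^{-\alpha})$ away from the identity in $C^1$.
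\end{proof}

\begin{lemma}
\label{lem:taylor}
Suppose that $f$ is positive and $C^\infty$ near $x_0$, that $h \le C N^{-\alpha}$, and that $R = O(\ell)$. For $N$ large there is an $(\alpha/3)$-flat $\bar g$ such that $|f(x_0 + hy)/f(x_0) - \bar g(y)| \le 1/N$ on $Q_R$. How large $N$ must be depends on $f$ only through bounds on finitely many derivatives of $f/f(x_0)$ on $x_0 + hQ_R$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $y \mapsto f(x_0 + hy)/f(x_0)$ at 0, of degree $q \ge 2/\alpha$, and take
\[\bar g(y) := 1 + (P(y) - 1) \exp\Big(- \sum_j (\sqrt h\, y_j)^{2q}\Big).\]
Then $|\bar g - 1| \le C \sqrt h$ on $\{|{\rm Im}\, z| < h^{-1/2}\}$, and the error on $Q_R$ is $O(h^{q+1} R^{2q+1})$.
\end{proof}

\subsection{Periodic densities}
\label{sec:periodic}

Assume now that $K$ is admissible. Fix a smooth, even, $a$-periodic function $g_1 \ge 0$ on $\bbR$ with mean 1, which is non-increasing on $[0,b]$ and supported within $\delta_0$ of $a\bbZ$. Fix a smooth $\chi : [0,1] \to [0,1]$ with $\chi = 0$ on $[0,1/2]$ and $\chi(1) = 1$. For $\tau \in (0,1]$, define
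\[
g_\tau(u) := (1 - \chi(\tau)) (1 + \tau \cos \xi_* u) + \chi(\tau) g_1(u), \qquad g^\circ_\tau(x) := \prod_j g_\tau(x_j).
\]
Let $\Phi^\circ_k, T^\circ_k$ denote the flow of $\nu^\circ := g^\circ_\tau \d x$. Let $T_\infty$ be the map \eqref{flow} associated with equal point masses on the lattice $a\bbZ^d$. Since $K$ is a product, all these maps act coordinatewise, and it is enough to describe them for $d = 1$. Let $\beta_0$ be a small constant, and let $k_\tau$ be the largest integer such that $\tau \lambda^{k_\tau} \le \beta_0$, with $k_\tau = 0$ if $\tau > \beta_0$.

\begin{lemma}
\label{lem:periodic}
Let $d = 1$. The following hold uniformly in $\tau$, with constants in (a) that do not depend on $\beta_0$.\\
(a) For $k \le k_\tau$, we have $\|\nabla\Phi^\circ_k\| \le 2$ and
\[\Phi^\circ_k(x) = x - \xi_*^{-1} \tau (\lambda^k - 1) \sin \xi_* x + O((\tau\lambda^k)^2).\]
(b) Each $T^\circ_k$ is odd, commutes with translation by $a$, has denominator at least $a \kappa(b)$, and satisfies $0 \le T^\circ_k(x) \le x$ on $[0,b]$.\\
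(c) The map $T_\infty$ vanishes on $[0, a-1]$ and satisfies $0 \le T_\infty(x) < x$ on $(0,b)$. Moreover, $\Lambda := T_\infty'(b) > 1$.\\
(d) For $t \ge 0$, we have $\|T^\circ_{k_\tau + t} - T_\infty\|_{C^1} \le C e^{-ct}$, and $|\Phi^\circ_{k_\tau + t}(x)| \le C e^{-ct}$ when $|x| \le b - C e^{-ct}$.
\end{lemma}

\begin{proof}
(a) Apply \eqref{step} to the Lebesgue measure and $\nu^\circ$, with $\omega = 0$. Here $e(x) = -\xi_*^{-1} \tau (\lambda - 1) \sin \xi_* x$ and $A e = \lambda e$. If $\|\Phi^\circ_j - \id\| \le 2 \xi_*^{-1} \tau \lambda^j$ for $j < k$, then the accumulated error is at most
\[C \sum_{j<k} \Pi(k-j) \lambda^{k-j} (\tau\lambda^j)^2 \le C (\tau\lambda^k)^2,\]
and the induction goes through when $\beta_0$ is small. The bound on the derivative follows from $\|\nabla T^\circ_j - 1\| \le C \tau \lambda^j$.

(b) The symmetries are clear, and the interval $[x-b, x+b]$ has mass at least $a$. Let $Y_0 : [0,b] \to [0,b]$ be the quantile function of $g_\tau$, and let $Y_k := \Phi^\circ_k \circ Y_0$. Since $g_\tau$ is non-increasing, $0 \le Y_0(s) \le s$. Suppose that $0 \le Y_k(s) \le s$, and set $H(x,y) := G(x-y) + G(x+y)$. As $G$ is odd and periodic, $\int_0^b H(x,s) \d s = 0$, and the numerator in \eqref{flow} at the point $x$ equals
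\begin{equation} \label{force}
- \int_0^b H(x, Y_k(s))\, \d s = - \int_0^b \big[H(x, Y_k(s)) - H(x,s)\big] \d s.
\end{equation}
For $x, y \in (0,b)$, the point $x + y$ is farther from $a\bbZ$ than $x - y$ is. So $\partial_y H(x,y) = G'(x+y) - G'(x-y) < 0$ by Property~\ref{property:3}. It follows that $T^\circ_k(x) \le x$. Also $T^\circ_k(x) \ge 0$, because the measure is even and $\kappa(y - x) \ge \kappa(y + x)$ for $x, y \ge 0$. Hence $0 \le Y_{k+1} \le Y_k$, and the induction goes through.

(c) The first claim holds because such a point sees only the mass at 0. The second is the argument in (b) with $Y_k \equiv 0$. On $[0,a]$ we have $T_\infty(x) = a \kappa(a-x)/(\kappa(x) + \kappa(a-x))$, so that $\Lambda = -b\kappa'(b)/\kappa(b)$ and $G'(b) = 2\kappa(b)(1 - \Lambda)$. Since $G'$ is strictly decreasing on $[0,b]$ with mean zero, $G'(b) < 0$.

(d) The integral $\int_0^b (s - Y_k(s)) \d s$ is non-decreasing in $k$, and at $k = k_\tau$ it is bounded below uniformly in $\tau$. For $\tau > \beta_0$ this is by compactness. For $\tau \le \beta_0$ it is because (a) gives $Y_{k_\tau}(s) = s - \xi_*^{-1} \tau\lambda^{k_\tau} \sin \xi_* s + O(\beta_0^2)$.

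By \eqref{force}, for each $\eta > 0$ there is then $c_\eta > 0$ such that $T^\circ_k(x) \le x - c_\eta$ for all $x \in [\eta, b - \eta]$ and $k \ge k_\tau$. So $[0, b - \eta]$ is brought into $[0, \eta]$ in a bounded number of steps, and $T^\circ_{k_\tau + t} \to T_\infty$ in $C^1$, uniformly in $\tau$. After a bounded time, therefore, each step multiplies the distance to $b$ by at least $(1 + \Lambda)/2$ near $b$, and at least halves the distance to 0 near 0. The region in between is crossed in a bounded number of steps, and the distance to $b$ never decreases. This gives the bound on $\Phi^\circ$, and the bound on $T^\circ$ follows from it.
\end{proof}

\section{Instability: Method}
\label{sec:prototype}

We now consider a Poisson process $\{x_i\}$ of intensity $N g$ in a window $Q_R$, with $R = O(\ell)$ and $g$ bounded. By locality, what lies outside the window will not matter, and it is convenient to put no noise there. Thus $g$ will be defined on all of $\bbR^d$, and we set
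\begin{equation} \label{hybrid}
\nu := \frac1N \sum_{x_i \in Q_R} \delta_{x_i} + g\, 1_{\bbR^d \setminus Q_R}\, \d x, \qquad
\vartheta := \nu - g\, \d x, \qquad
e^{\rm noise}(x) := \int F(y - x)\, \vartheta(\d y).
\end{equation}

\subsection{The noise}

Bernstein's inequality for Poisson processes \cite{reynaud2003} states that
\begin{equation} \label{bernstein}
\bbP\Big( \Big| \int \varphi\, \d\vartheta \Big| > t \Big) \le 2 \exp\Big( - \frac{N t^2}{2 \int \varphi^2 g + \frac23 \|\varphi\| t} \Big).
\end{equation}

\begin{lemma}
\label{lem:noise}
Let $\bar g$ be $\alpha$-flat. There is $c > 0$ such that, outside an event of probability smaller than any power of $N$, for all $k = O(\ell)$, $\varphi \in \cH$ and $x \in \bbR^d$,
\begin{gather*}
\|\vartheta\|_* \le N^{-c}, \qquad
\Big| \int \varphi(\bar\Phi_k(y) - x)\, \vartheta(\d y) \Big| \le \ell N^{-1/2}, \\
\Big| \int F(\bar\Phi_k(y) - \bar\Phi_k(x))\, \vartheta(\d y) - e^{\rm noise}(x) \Big| \le N^{-1/2 - c}.
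\end{gather*}
\end{lemma}

\begin{proof}
For the first bound, cut $Q_R$ into cubes of side about $N^{-1/(2d)}$. By \eqref{bernstein}, each has $|\vartheta({\rm cube})| \le \ell N^{-3/4}$, so that $\|\vartheta\|_* \le C (N^{-1/(2d)} + \ell N^{-1/4})$. For the other two, apply \eqref{bernstein} at the points $x$ of a grid of mesh $1/N$, and use that the integrands are Lipschitz in $x$. The last integrand is $O(N^{-\alpha/2})$ by Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Prototype}

The next theorem says that a faint ripple in the intensity is enough to send every particle to a lattice. In case (ii) the ripple is smaller than $N^{-1/2}$, and this is what will make it cheap to obtain by chance.

\begin{theorem}
\label{thm:prototype}
Let $K$ be admissible, and let $\alpha, B > 0$. There is $C_B$ such that the following holds for any $C' \ge C_B$, when $N$ is large enough. Let $k_* \in [C_B \ell, C' \ell]$ be an integer and let $R = 10 k_*$. Let $\bar g$ be $\alpha$-flat, let $\tau \in (0,1]$, and suppose that $|g - \bar g g^\circ_\tau| \le N^{-\alpha} \tau$ on $Q_R$. Consider a configuration of particles whose restriction to $Q_R$ is Poisson with intensity $N g$. Assume that
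\[
\text{either \ (i) } \tau \ge N^{-1/2 + \alpha}, \qquad \text{or \ (ii) } d = 1 \text{ and } \tau = N^{-1/2} \ell^{-1/8}.
\]
There is an event depending only on the particles in $Q_R$, of probability at least $1 - N^{-B}$ in case (i) and at least $1/2$ in case (ii), on which every particle that starts in $Q_{2k_*}$ stays within distance 2 of its starting point up to time $k_*$, and is within $\delta_0$ of $a\bbZ^d$ at time $k_*$. This remains true if the particles in $Q_R$ are first displaced by at most $N^{-B'}$, for a constant $B'$.
\end{theorem}

\begin{proof}
Extend $g$ by $\bar g g^\circ_\tau$ outside $Q_R$, and let $\Phi_k, T_k$ be the flow of the measure $\nu$ in \eqref{hybrid}. By locality, this does not change the trajectories in question. Set
\[
(\beta_*, \varsigma) := (N^{-\gamma}, N^{-\gamma/2}) \text{ in case (i)}, \qquad
(\beta_*, \varsigma) := (\ell^{-3D}, \ell^{-1/9}) \text{ in case (ii)},
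\]
where $\gamma > 0$ is small. The exponents $\gamma$ and $c$ below depend only on $d$, $K$ and $\alpha$, and $\gamma$ is chosen small relative to $\alpha$ and to the exponent in Lemma~\ref{lem:noise}. Let $k_1$ be the largest integer such that $\tau \lambda^{k_1} \le \beta_*$, with $k_1 = 0$ if $\tau > \beta_*$. Let $L := \sum_{j < k_1} A^j e^{\rm noise}$.

Let $E$ be the event that the bounds of Lemma~\ref{lem:noise} hold and, in case (ii), that
\begin{equation} \label{noise gain}
\|L\| \le \lambda^{k_1} N^{-1/2} \ell^{-1/4} \log \ell.
\end{equation}
The bound \eqref{noise gain} holds with probability tending to one. Indeed, $L(x) = \int \Psi(y - x) \vartheta(\d y)$, where $\Psi$ is supported in $Q_{k_1}$, $\hat\Psi = \hat F \sum_{j<k_1} (1+m)^j$, and $\|\Psi\| \le \ell^D \lambda^{k_1}$. By Property~\ref{property:1}, $\|\hat F (1+m)^j\|_{L^2} \le C \lambda^j (1+j)^{-1/4}$. As $k_1 \ge c\ell$ in case (ii), we get $\|\Psi\|_{L^2} \le C \lambda^{k_1} \ell^{-1/4}$. Now apply \eqref{bernstein} on a grid of mesh $\ell^{-D-1}$, and note that $\|L'\| \le \ell^D \lambda^{k_1} N^{-1/2}$ by Lemmas~\ref{lem:growth} and~\ref{lem:noise}.

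We work on $E$, where $\|\nu - \nu^\circ\|_* \le N^{-c}$.

\medskip
{\em The linear phase.}
Suppose that $k_1 > 0$. Apply Lemma~\ref{lem:linear} to $\bar g\, \d x$ and $\nu$, with $\beta = C\tau + N^{-\alpha/2}$, $\omega = N^{-c}$ and $\eps = \ell^2 \tau$. We have $g - \bar g = \tau \sum_i \cos \xi_* x_i + O(\tau^2 + N^{-\alpha} \tau)$, and therefore
\[
e_j(x) = - \xi_*^{-1} \tau (\lambda - 1) (\sin \xi_* x_i)_{i \le d} + e^{\rm noise}(x) + O(\tau^2 + N^{-c} \tau).
\]
The first term is an eigenfunction of $A$ with eigenvalue $\lambda$. Comparing with Lemma~\ref{lem:periodic}(a), and using Lemma~\ref{lem:flat}, we obtain
\[
\Phi_{k_1} - \Phi^\circ_{k_1} = L + O(\ell^{D+4} \beta_*^2), \qquad
\|\Phi_k - \id\| \le \ell^D \beta_* \quad \text{for } k \le k_1.
\]
In case (i), $\|L\| \le \ell^D \lambda^{k_1} N^{-1/2} \le \ell^D N^{-\alpha} \beta_*$, and in case (ii) we have \eqref{noise gain}. So $\|\Phi_{k_1} - \Phi^\circ_{k_1}\| \le \sigma \beta_*$, where $\sigma = C \ell^{D+4} N^{-\gamma}$ in case (i) and $\sigma = C \ell^{-1/8} \log \ell$ in case (ii). This is trivially true if $k_1 = 0$.

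\medskip
{\em The nonlinear phase.}
For $k_1 \le k \le k_\tau$, let $y_k := \|\Phi_k - \Phi^\circ_k\| / (\tau\lambda^k)$. As long as $y_j \le 1$ for $k_1 \le j < k$, Lemma~\ref{lem:step}(b) gives
\begin{equation} \label{summable}
\sum_{j < k} \|\nabla T_j - I\| \le C \beta_0 + o(1) \le 1/4,
\end{equation}
so that $\nabla\Phi_j$ is bounded. We apply \eqref{step} to $\nu^\circ$ and $\nu$, with $\beta = C\tau\lambda^j$ and $\omega = N^{-c}$. Since $\tau\lambda^j \ge \beta_*/\lambda$, Lemma~\ref{lem:growth} gives
\[
y_k \le \Pi(k - k_1)\, y_{k_1} + C \sum_{j = k_1}^{k-1} \Pi(k-j) \big(\tau\lambda^j y_j + N^{-c}/\beta_*\big).
\]
Here $\sum_j \Pi(k-j) \tau\lambda^j \le C\beta_0$, so for $\beta_0$ small the terms in $y_j$ can be absorbed. As $k_\tau - k_1 \le C \log(1/\beta_*)$, we find
\[
\max_{k_1 \le k \le k_\tau} y_k \le C \big(\log(1/\beta_*)\big)^{d+2} (\sigma + N^{-c}/\beta_*) \le \varsigma.
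\]
After time $k_\tau$, Lemmas~\ref{lem:step}(a) and~\ref{lem:periodic}(b) show that $\|\Phi_{k_\tau+t} - \Phi^\circ_{k_\tau+t}\| \le C^{t+1} \varsigma$ while this is small. Altogether,
\begin{equation} \label{tracking}
\|\Phi_k - \Phi^\circ_k\| + \|T_k - T^\circ_k\|_{C^1} \le \sqrt\varsigma \quad \text{for all } k \le k_3 := k_\tau + \lfloor c \log(1/\varsigma) \rfloor.
\end{equation}

\medskip
{\em Behavior near the midplanes.}
Let $0 < \delta \le (\Lambda - 1)/2$. Let $U$ be the $\varrho$-neighborhood of $b + a\bbZ$ in $\bbR$, with $\varrho$ small depending on $\delta$. Let $k_2 := k_\tau + t_0$, with $t_0$ a large constant. By \eqref{tracking} and Lemma~\ref{lem:periodic}(d), $T_k$ is as close to $T_\infty$ in $C^1$ as we wish for $k_2 \le k \le k_3$. For as long as this closeness persists, we have the following two facts.
\begin{itemize}
\item[(F1)] From time $k_2$ on, a coordinate that is outside $U$ stays in the same component of $\bbR \setminus U$, and comes within $\delta_0$ of $a\bbZ$ in at most $t_1$ steps, for a constant $t_1$. Hence a coordinate that is in $U$ at a time $k \ge k_2$ has been in the same component of $U$ since time $k_2$. It was within $2\varrho$ of the center of that component at all earlier times.
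\item[(F2)] For $k \ge k_2$, we have $\partial_j T_{k,j}(z) \ge \Lambda - \delta$ when $z_j \in U$. For $k < k_2$, we have $\partial_j T_{k,j}(z) \ge 1/2$ when $z_j$ is within $2\varrho$ of $b + a\bbZ$, and any product of such derivatives over $k < k_2$ is at least $2^{-t_0-1}$.
\end{itemize}
The statements about $k \ge k_2$ come from Lemma~\ref{lem:periodic}(c). Those about earlier times come from \eqref{summable}, \eqref{tracking} and Lemma~\ref{lem:periodic}(b), which shows that $T^\circ_k$ never moves a point closer to $b + a\bbZ$, and so has slope at least 1 at $b$. It also follows that each coordinate stays near its starting point or moves toward an adjacent point of $a\bbZ$. In particular, $\|\Phi_k - \id\|$ is bounded by a constant smaller than 2.

\medskip
{\em The clumps stay in place.}
We claim that, for $k_3 \le k \le k_*$,
\begin{equation} \label{persistence}
\|T_k - T_\infty\|_{C^1} \le \varsigma^c, \quad \text{and} \quad T_k \text{ maps } z + Q_{\delta_0} \text{ into } z + Q_{\varsigma^c} \text{ for all } z \in a\bbZ^d.
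\end{equation}
By \eqref{tracking} and Lemma~\ref{lem:periodic}(d), there is a small power $\varsigma_1$ of $\varsigma$ such that every point starting at distance at least $\varsigma_1$ from the midplanes is, at time $k_3$, within $\varsigma_1$ of its nearest lattice point. Since $\|\nu - \nu^\circ\|_* \le \varsigma_1^2$, these points have mass $a^d + O(\varsigma_1)$ in each lattice cell, and the others have mass $O(\varsigma_1)$.

Set $r_{k_3} := \varsigma_1$ and $r_{k+1} := r_k + C q_k$, where $q_k$ is the largest mass, in a unit cube at time $k$, of points farther than $r_k$ from the lattice. Suppose that $r_k$ and $q_k$ have been small so far. A point of $z + Q_{\delta_0}$ sees the clump at $z$ and no other clump, so it is mapped into $z + Q_{r_{k+1}}$. Thus the clumps lose no mass, $q_k \le C\varsigma_1$, and $\|T_k - T_\infty\|_{C^1} \le C r_k$. It remains to bound $\sum_k q_k$.

In case (i), $\sum_k q_k \le C \ell \varsigma_1 \le \varsigma^c$. In case (ii), take $\delta = (\Lambda - 1)/2$. By (F1) and (F2), the points that are in a given component of $U$ at time $k$ started in an interval of length at most $C (\Lambda - \delta)^{-(k - k_\tau)}$. All points outside $U$ have joined a clump $t_1 + 1$ steps later. So
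\[q_{k + t_1 + 1} \le C (\Lambda - \delta)^{-(k - k_\tau)} + N^{-c},\]
and summing over $k_3 \le k \le k_*$ gives $\sum_k q_k \le \varsigma^c$ again. This proves \eqref{persistence} by induction on $k$.

Consequently (F1) and (F2) hold up to time $k_*$, for any fixed $\delta$. Since $T^\circ_k$ and $T_\infty$ act coordinatewise, \eqref{tracking} and \eqref{persistence} also give
\begin{equation} \label{offdiagonal}
\|\partial_i T_{k,j}\| \le N^{-c} \quad \text{for } i \ne j \text{ and } k \le k_*.
\end{equation}
In case (ii) this is vacuous, as $d = 1$.

\medskip
{\em No particle lingers.}
Let $k_4 := k_* - t_1 - 1$, and say that a particle {\em lingers} if one of its coordinates is in $U$ at time $k_4$. By (F1) and \eqref{persistence}, every other particle is within $\varsigma^c$ of the lattice at time $k_*$.

Consider two configurations $\nu, \tilde\nu$ in $E$ that differ only in one particle, located at $x$ in the first and at $\tilde x$ in the second. Suppose that $\tilde x$ is obtained by increasing the $j$th coordinate of $x$ by $\eta > 0$, and that at time $k_4$ this coordinate lies in the same component of $U$ for both. By (F1), $\eta \le 4\varrho$. We claim that
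\begin{equation} \label{thin}
\eta \le N^{-B-2}.
\end{equation}
Let $\zeta_k := \tilde\Phi_k(\tilde x) - \Phi_k(x)$ and $\Delta_k := \|\tilde T_k - T_k\|$. The idea is that $\zeta_k$ grows at the rate $\Lambda$, whereas the response of the rest of the system starts much smaller and cannot grow noticeably faster.

Up to time $k_2$ we have $\eps_k = O(\eta/N)$. We use Lemma~\ref{lem:linear} up to time $k_1$, where $\lambda^{k_1} \le \ell N^{1/2}$. We use Lemma~\ref{lem:step}(a) for the remaining $C \log(1/\beta_*) + t_0$ steps, which costs a factor $O(\beta_*^{-C})$. For $\gamma$ small, this gives
\begin{equation} \label{early}
\|\tilde\Phi_k - \Phi_k\| + \Delta_k \le N^{-1/4} \eta \quad \text{and} \quad |\zeta_k| = O(\eta), \quad \text{for } k \le k_2.
\end{equation}

After time $k_2$ we use a metric adapted to $T_\infty$. On $\bbR$, let
\[\varpi := \sum_{r \ge 0} (\Lambda + \delta)^{-r} |(T_\infty^r)'|,\]
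where $T_\infty^r$ is the $r$th iterate. The series converges uniformly, because each orbit spends a bounded number of steps outside $\{|T_\infty'| \le \Lambda + \delta/2\}$. So $\varpi \ge 1$ is continuous and periodic, it equals 1 within $\delta_0$ of $a\bbZ$, and $(\varpi \circ T_\infty) |T_\infty'| \le (\Lambda + \delta) \varpi$. Define ${\sf d}(x,y) := \max_i |\int_{x_i}^{y_i} \varpi|$. For $t_0$ large, the maps $T_k$ with $k_2 \le k \le k_*$ are $(\Lambda + 2\delta)$-Lipschitz for ${\sf d}$.

Let $\theta > 0$ be small, and let $\cC$ be the set of $y$ such that $\Phi^\circ_{k_2}(y)$ is within $\theta$ of the lattice. For $t_0$ large, the complement of $\cC$ has mass at most $\theta$ in each unit cube. By \eqref{tracking}, Lemma~\ref{lem:periodic}(b) and \eqref{persistence}, both flows keep each $y \in \cC$ within $2\theta$ of the same lattice point for $k_2 \le k \le k_*$. Define
\[
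W_k := \sup_{y \in \bbR^d} {\sf d}(\tilde\Phi_k(y), \Phi_k(y)), \qquad
V_k := \sup_{y \in \cC} |\tilde\Phi_k(y) - \Phi_k(y)|, \qquad
O_k := {\sf d}(\tilde\Phi_k(\tilde x), \Phi_k(x)).
\]
With $C$ depending on $\delta$ but not on $\theta$, we have
\begin{align*}
\Delta_k &\le C (V_k + \theta W_k + O_k/N), &
W_{k+1} &\le (\Lambda + 2\delta) W_k + C \Delta_k, \\
V_{k+1} &\le V_k + C (\theta W_k + O_k/N), &
O_{k+1} &\le (\Lambda + 2\delta) O_k + C \Delta_k.
\end{align*}
Only the bound on $V_{k+1}$ needs comment. The new position of $y \in \cC$ is a weighted mean of current positions, which we differentiate along the segment joining the two configurations. The change in the positions contributes at most $V_k + C(\theta W_k + O_k/N)$. The change in each weight is multiplied by the distance from the corresponding point to the mean. That distance is $O(\theta)$ for the points of $\cC$ that are in range, and the other points have mass $O(\theta)$. So the change in the weights contributes $O(\theta W_k + O_k/N)$.

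Let $Z_k := \max\{N^{1/4} W_k,\ N^{1/4} \theta^{-1/2} V_k,\ O_k\}$. For $\theta$ small and $N$ large, the four inequalities give $Z_{k+1} \le (\Lambda + 3\delta) Z_k$ and $\Delta_k \le N^{-1/4} Z_k$. By \eqref{early}, $Z_{k_2} = O(\eta)$. On the other hand, (F1), (F2) and \eqref{offdiagonal} give
\[
\zeta_{k+1, j} = a_k \zeta_{k,j} + O(N^{-c} |\zeta_k| + \Delta_k),
\]
where $a_k$ is the average of $\partial_j T_{k,j}$ over the segment between the two copies of the particle. Setting $s := k_4 - k_2$ and unrolling this recursion, we get
\[
\zeta_{k_4, j} = \eta \Big(\prod_{k < k_4} a_k\Big) \Big[ 1 + O\Big( \ell N^{-c} \Big(\frac{\Lambda + 3\delta}{\Lambda - \delta}\Big)^{s} \Big) \Big].
\]
Since $s \le C' \ell$ and $c$ does not depend on $\delta$, we can choose $\delta$ so that the bracket tends to 1. As $\zeta_{k_4,j} \le 2\varrho$, we conclude that $\eta = O(((1+\Lambda)/2)^{-s})$. Since $k_2 \le \ell/\log\lambda + t_0$, this is \eqref{thin} when $C_B$ is large enough.

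\medskip
{\em Conclusion.}
By the Mecke formula \cite[Th 4.1]{last2018}, the expected number of lingering particles on $E$ is
\[N \int_{Q_R} \bbP\big(\text{adding a particle at $x$ gives a configuration in $E$ in which it lingers}\big)\, g(x)\, \d x.\]
Fix the other particles, an index $j$, the other coordinates of $x$, and one of the $O(R)$ relevant components of $U$. By \eqref{thin}, the values of $x_j$ that contribute form a set of diameter at most $N^{-B-2}$. So the expectation is $O(R^d N^{-B-1})$, and the event that $E$ holds and no particle lingers has the stated probability.

Finally, on $E$ all denominators up to time $k_*$ are bounded below. By Lemma~\ref{lem:step}(a), initial displacements of size $N^{-B'}$ change the positions up to time $k_*$ by at most $C^{k_*} N^{-B'}$, which tends to zero if $B'$ is large.
\end{proof}

\section{Inconsistency}
\label{sec:inconsistency}

We return to the original units and to an iid sample of size $n$. Such a sample is a Poisson process of intensity $nf$ conditioned on an event of probability at least $c/\sqrt n$. So a failure probability for the Poisson process carries over to the sample at the cost of a factor $C\sqrt n$.

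\subsection{Every density on the line}

\begin{theorem}
\label{thm:line}
Let $d = 1$, let $K$ be admissible, and let $\alpha > 0$. Let $f$ be any density, and let $J$ be a compact interval on a neighborhood of which $f$ is positive and $C^\infty$. With probability tending to one as $n \to \infty$, for all $h \in (0, n^{-\alpha}]$ and all $i$ such that $X_i \in J$,
\[
\sup_{k \ge 0} |X_i(k) - X_i| \le h \exp\big((\log n)^{4/5}\big).
\]
\end{theorem}

\begin{proof}
With probability tending to one, no sample point in $J$ has another within distance $n^{-3}$. Then these points never move if $h \le n^{-3}$. We cover the remaining bandwidths by a geometric grid of ratio $1 + n^{-B''}$, with $B''$ a large constant, and work with the Poisson process.

Fix $h$ in the grid, and $x_0$ in a slightly larger interval $J'$. Let $I := [x_0 - C_1 h \log n,\ x_0 + C_1 h \log n]$, with $C_1$ large. Call $I$ a {\em wall} if, for every bandwidth between $h$ and the next grid value, no point that starts on one side of $I$ is ever on the other side. We show that there is an event, depending only on the points in $I$, that makes $I$ a wall and has probability at least $\exp(-C (\log n)^{3/4})$.

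Let $N := n h f(x_0)$, so that $N \le n$ and $h \le N^{-\alpha}$. If $N$ is below a large constant, we use the event that $[x_0 - h, x_0 + h]$ is empty, whose probability is bounded below.

Otherwise, take $k_* = \lceil C_B \ell \rceil$ with $B = 1$, and $\tau = N^{-1/2} \ell^{-1/8}$. In the coordinate $y = (x - x_0)/h$, the intensity on $Q_R$ is $N g_0$, where $g_0(y) = f(x_0 + hy)/f(x_0)$. Let $\bbP$ be the law of this process, and let $\mathbb Q$ be the law with intensity $N g_0 g^\circ_\tau$. By Lemma~\ref{lem:taylor}, Theorem~\ref{thm:prototype}(ii) applies under $\mathbb Q$, with $\alpha/3$ in place of $\alpha$. It provides an event $E'$ with $\mathbb Q(E') \ge 1/2$. The second moment of the likelihood ratio is
\[
\int \Big(\frac{\d \mathbb Q}{\d \bbP}\Big)^2 \d\bbP = \exp\Big( N \tau^2 \int_{Q_R} g_0(y) \cos^2(\xi_* y)\, \d y \Big) \le \exp(C \ell^{3/4}).
\]
By the Cauchy--Schwarz inequality, $\bbP(E') \ge \frac14 \exp(-C\ell^{3/4})$.

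On $E'$, the interval $(\delta_0, a - \delta_0)$ is empty at time $k_*$, because particles that start outside $Q_{2k_*}$ have not had time to reach it. Its length exceeds 1, so it is never crossed afterwards. Up to time $k_*$, particles that start outside $Q_R$ stay outside $Q_{9k_*}$. Changing the bandwidth by a factor of at most $1 + n^{-B''}$ displaces the particles in $Q_R$ by less than $N^{-B'}$. So $I$ is a wall on $E'$.

Now let $\Gamma := \exp((\log n)^{4/5})$, and cut $J'$ into blocks of length about $h\Gamma/4$. Each block contains at least $\Gamma/(C \log n)$ disjoint intervals like $I$, and the corresponding events are independent. The probability that a block contains no wall is thus at most
\[\exp\big( - \Gamma e^{-C (\log n)^{3/4}} / (C \log n) \big),\]
which is smaller than any power of $n$. We take a union bound over the polynomially many blocks and grid values, and return to the iid sample. Each $X_i \in J$ then has a wall within distance $h\Gamma$ on either side, and stays between the two.
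\end{proof}

If $f$ is $C^\infty$ on $\{f > 0\}$, or just piecewise so, then finitely many such intervals $J$ carry all but an arbitrarily small part of the mass. The bound tends to zero, and it holds for all bandwidths and iterations at once, so it covers data-driven choices of both. In view of Section~\ref{sec:density},
\begin{center}
{\em on the line, Blurring Mean Shift is inconsistent for every smooth Morse density}.
\end{center}

\subsection{A generic density in any dimension}

In higher dimensions a local gap separates nothing, so we need the ripple everywhere. A ripple of wavelength $ah$ and amplitude $o(h^2)$ is small in $C^2$, and it can dominate the sampling noise when $h^2 \gg (n h^d)^{-1/2}$. Up to a logarithm, this is the bandwidth condition under which Mean Shift is shown to be consistent in \cite{arias2022clustering}.

\begin{theorem}
\label{thm:generic}
Let $d \ge 1$, let $K$ be admissible, and suppose that $n^{-1/(d+4) + \alpha} \le h_n \le n^{-\alpha}$ for some $\alpha > 0$. There is a dense $G_\delta$ subset of $\cF$, consisting of Morse functions, for every member $f$ of which
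\[
\limsup_{n \to \infty}\ \bbP_f \Big( \max_{i \le n} \sup_{k \ge 0} |X_i(k) - X_i| \le 3 h_n \Big) = 1.
\]
\end{theorem}

\begin{proof}
Let $E_n$ be the event in the statement. Let $\cF_0$ be the set of densities that are the sum of a nonnegative, compactly supported $C^\infty$ function and a positive multiple of $\exp(-(1 + \sum_j x_j^2)^{1/2})$. Truncating and mollifying shows that $\cF_0$ is dense in $\cF$. For $f \in \cF_0$, every derivative of $f$ is bounded by a multiple of $f$.

\medskip
{\em Adding a ripple.}
Fix $f \in \cF_0$ and write $h = h_n$. Let $\psi$ be smooth and non-decreasing, with $\psi(t) = t$ on $[0,1/2]$ and $\psi(t) = 1$ for $t \ge 2$. Define
\[
\tau(x) := \psi\big(h^{2+\alpha} / \sqrt{f(x)}\big), \qquad f_n(x) := c_n f(x)\, g^\circ_{\tau(x)}(x/h),
\]
where $c_n$ is the normalizing constant. The derivatives of $\tau$ are $O(\tau)$. Hence the derivatives of $f_n/c_n - f$ up to order two are $O(f \tau h^{-2}) = O(h^\alpha \sqrt f)$. It follows that $c_n \to 1$ and $f_n \to f$ in $\cF$. We show that $\bbP_{f_n}(E_n) \to 1$.

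Let $k_* = \lceil C_1 \log n \rceil$, with $C_1$ large. For each $x_0 \in ah\bbZ^d$, consider the window $x_0 + h Q_R$, in the coordinate $y = (x - x_0)/h$.

Suppose first that $f(x_0) < h^{4 + 2\alpha}/8$. Then $\tau = 1$ throughout the window, so all its particles start within $\delta_0$ of the lattice, in clumps more than 1 apart. By locality, those that start in $Q_{2k_*}$ remain in their clumps up to time $k_*$.

There are at most $n^2$ other values of $x_0$. For these, let $N := c_n n h^d f(x_0)$ and $\tau := \tau(x_0)$. Then
\[Cn \ge N \ge N \tau^2 \ge c\, n h^{d + 4 + 2\alpha} \ge c\, n^{4\alpha}.\]
So $\ell$ is comparable to $\log n$, $h \le C N^{-\alpha}$, and $\tau \ge N^{-1/2 + \alpha}$. Across the window, $\tau(x)$ varies by $O(h \ell \tau)$. By Lemma~\ref{lem:taylor}, Theorem~\ref{thm:prototype}(i) applies with $\alpha/3$ in place of $\alpha$, and we may choose $B$ so that the failure probability is at most $n^{-4}$.

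By a union bound, with probability tending to one, every sample point stays within $2h$ of its starting position up to time $k_*$, and is then within $\delta_0 h$ of $ah\bbZ^d$. The cubes of radius $\delta_0 h$ around the lattice points are more than $h$ apart. So no point ever leaves its cube, and $E_n$ holds.

\medskip
{\em Conclusion.}
For each integer $r \ge 1$, let $\mathcal U_r$ be the set of $f \in \cF$ such that $\bbP_f(E_n) > 1 - 1/r$ for some $n \ge r$. It is open, because $\bbP_f(E_n)$ is continuous in $f$ for the $L^1$ norm, and we have just shown that it is dense. Let $\mathcal V_r$ be the set of $f \in \cF$ with no degenerate critical point in $Q_r$. It is open. It is also dense, by Sard's theorem: add to $f \in \cF_0$ a small generic linear function times a cutoff equal to 1 near $Q_r$, and normalize. By Baire's theorem, $\bigcap_r (\mathcal U_r \cap \mathcal V_r)$ is a dense $G_\delta$ set, and it has the required properties.
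\end{proof}

We conclude that
\begin{center}
{\em in every dimension, Blurring Mean Shift is inconsistent for a generic Morse density}.
\end{center}

\subsection{Radial kernels}

The consistency proofs in \cite{arias2022clustering} rest on the shifts being nearly aligned with the gradient. For Blurring Mean Shift this fails whatever the radial kernel, admissible or not.

\begin{theorem}
\label{thm:radial}
Let $d \ge 1$ and let $K$ be a radial kernel as in Section~\ref{sec:kernel}. Let $f$ be positive and $C^\infty$ near $x_0$, and suppose that $n^{-1/d + \alpha} \le h \le n^{-\alpha}$ for some $\alpha > 0$. Let $x(k)$ be the trajectory of $x_0$ under the shifts defined by the sample in \eqref{bms}. There are integers $k_n \sim \log(n h^d)/(2 \log\lambda)$ such that $\max_{k \le k_n + 1} |x(k) - x_0| = o_P(h)$, and the direction of $x(k_n + 1) - x(k_n)$ converges in distribution to the uniform law on the unit sphere.
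\end{theorem}

\begin{proof}
Let $N := n h^d f(x_0)$, let $k = k_n$ be the largest integer such that $\lambda^k N^{-1/2} \le \ell^{-5D}$, and let $R = 10k$. The probability that $X_1$ falls in $x_0 + hQ_R$ tends to zero, and it bounds the total variation distance between the sample and the Poisson process on that window. So we may rescale and use the measure \eqref{hybrid}, with $g(y) = f(x_0 + hy)/f(x_0)$ on $Q_R$, and $g = \bar g$ outside, where $\bar g$ is given by Lemma~\ref{lem:taylor}.

Apply Lemma~\ref{lem:linear} up to time $k+1$ to $\bar g\, \d x$ and $\nu$, with $\eps = 2\ell N^{-1/2}$. Together with Lemmas~\ref{lem:flat} and~\ref{lem:noise}, it shows that, with probability tending to one, $\max_{j \le k+1} \|\Phi_j - \id\| = o(1)$ and
\[
\Phi_{k+1}(0) - \Phi_k(0) = (A^k e^{\rm noise})(0) + O(\ell^{2 - 9D}) = \int \Psi\, \d\vartheta + O(\ell^{2 - 9D}).
\]
Here $\Psi$ is the vector field with $\hat\Psi = -i (1+m)^k \nabla \hat K$. It is supported in $Q_{k+1}$, it commutes with orthogonal maps, and $\|\Psi\| \le C\,\Pi(k) \lambda^k$. Integrating over a ball of radius $1/k$ around a maximizer of $|1+m|$, where $\nabla\hat K \ne 0$, gives $\|\Psi\|_{L^2} \ge c \lambda^k k^{-d/2}$.

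The covariance matrix of $\int \Psi\, \d\vartheta$ is therefore $(1 + o(1)) s^2 I$ for some $s \ge c\, \ell^{-5D - d/2}$. This $s$ is much larger than the error term, and than the contribution $\|\Psi\|/N$ of a single particle. By the central limit theorem, $s^{-1} (\Phi_{k+1}(0) - \Phi_k(0))$ converges to a standard normal vector.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The consistency theorem for Mean Shift thus has no counterpart for Blurring Mean Shift. It is already false on the line, for the triweight kernel and any bandwidth that is a power of $n$. Some cases remain outside our results.

{\em A given density in higher dimensions.}
Theorem~\ref{thm:generic} concerns product kernels and generic densities, and it holds along a subsequence. For a radial kernel and a given smooth density in dimension $d \ge 2$, we have only Theorem~\ref{thm:radial}, which says nothing about the limit $k \to \infty$. We expect the sample to freeze in place there too. But the noise then selects a wavelength without selecting a direction, so there is no periodic solution to follow.

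{\em Other kernels and bandwidths.}
The flat and Epanechnikov kernels are not smooth enough for our estimates, and the Gaussian kernel is not compactly supported. With the Gaussian kernel the whole sample eventually collapses to one point \cite{cheng1995}, so the question is whether some stopping rule could be consistent. Answering it would require following the slow merging of the clumps. We have also not treated bandwidths that vanish more slowly than every power of $n$.

\appendix

\section{Auxiliary results}
\label{sec:auxiliary}

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
Let $\kappa(u) \propto (1 - u^2)_+^p$. In terms of spherical Bessel functions, $\hat\kappa(\xi) = (2p+1)!!\, j_p(\xi)/\xi^p$ and
\begin{equation} \label{series}
m_1(\xi) = (2p+1)!!\, \frac{j_{p+1}(\xi)}{\xi^{p-1}} = \frac1{2p+3} \sum_{r \ge 0} \frac{(-1)^r \xi^{2r+2}}{r! \prod_{i=1}^r (4p + 6 + 4i)}.
\end{equation}

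{\em Property~\ref{property:1} for $d = 1$.}
Bessel's equation becomes $m_1'' + (2p/\xi) m_1' + q m_1 = 0$, where $q(\xi) := 1 - (4p+2)/\xi^2$. So $\xi^{2p} m_1'$ is increasing while $q < 0$. The first positive critical point $\xi_*$ of $m_1$ therefore has $q(\xi_*) > 0$, and $m_1''(\xi_*) = -q(\xi_*) m_1(\xi_*) < 0$. Beyond $\xi_*$ we use Sonine's argument. The function $m_1^2 + (m_1')^2/q$ has derivative $-(m_1')^2 (4p/(\xi q) + q'/q^2)$, so it is strictly decreasing, and $|m_1| < m_1(\xi_*)$.

{\em Property~\ref{property:2}.}
The series \eqref{series} shows that $m_1 > 0$ for $0 < \xi^2 \le 4p+8$. By the differential equation, any critical point in that range is a strict local maximum, so there is at most one. Summing the alternating series for $(2p+3)\, \d m_1/\d(\xi^2)$ gives a value above $0.01$ at $\xi^2 = 4p+6$, and a value below $-0.02$ at $\xi^2 = 4p+8$, for each of $p = 2,3,4$. Hence $4p + 6 < \xi_*^2 < 4p+8$, which gives the second column of the table below. The first four terms of \eqref{series} at $\xi^2 = 4p+6$ also give $m_1(\xi_*) > 0.79$.

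{\em Property~\ref{property:3}.}
Let $\phi(u) := u\kappa(u)$. On $(0,b)$ we have $G''(u) = \phi''(u) - \phi''(a-u)$ almost everywhere. On $(0,1)$, up to the same positive factor,
\begin{align*}
\phi''(u) &= u (1-u^2)^{p-2} \big((2p+1) u^2 - 3\big), \\
\phi'''(u) &= -(1-u^2)^{p-3} \big(3 - 6(2p-1) u^2 + (4p^2 - 1) u^4\big).
\end{align*}
Let $u_0 := \sqrt{3/(2p+1)}$, and let $u_1$ be the largest root of the quartic. Then $\phi''$ is negative on $(0,u_0)$, nonnegative beyond $u_0$, and strictly increasing on $[u_0, u_1)$. The values are as follows.
\[
\begin{array}{c|ccc}
p & a & 2u_0 & u_0 + u_1 \\ \hline
2 & (1.570, 1.680) & 1.549\ldots & 1.774\ldots \\
3 & (1.404, 1.481) & 1.309\ldots & 1.515\ldots \\
4 & (1.282, 1.340) & 1.154\ldots & 1.342\ldots
\end{array}
\]
In each case $2u_0 < a < u_0 + u_1$. If $u < u_0$, then $\phi''(u) < 0 \le \phi''(a-u)$. If $u_0 \le u < b$, then $u < a - u < u_1$. Either way, $G''(u) < 0$.

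{\em Property~\ref{property:1} for $d \ge 2$.}
We have $m(\xi) = \sum_j m_1(\xi_j) \prod_{i \ne j} \hat\kappa(\xi_i)$. Let $z_1 < z_2 < \cdots$ be the positive zeros of $\hat\kappa$. For $p = 2,3,4$, we have $z_1 > 5.76$, $6.98$ and $8.18$, respectively.

Suppose first that $|\xi_j| < z_1$ for all $j$. By the product formula for Bessel functions,
\[s(t) := -\log\hat\kappa(t) = \sum_{r \ge 1} \frac{t^{2r}}r \sum_l z_l^{-2r}, \quad |t| < z_1.\]
The coefficients are positive, so $s$ and $t s'(t)/s(t)$ are increasing on $(0, z_1)$. Choose $t \in [0, z_1)$ with $s(t) = \sum_j s(\xi_j)$. Then $t \ge |\xi_j|$ for all $j$, and
\[0 \le m(\xi) = e^{-s(t)} \sum_j \xi_j s'(\xi_j) \le e^{-s(t)}\, t s'(t) = m_1(t) \le m_1(\xi_*).\]

Suppose next that $|\xi_j| \ge z_1$ for some $j$. For $t > r + 1/2$ we have $j_r(t)^2 \le t^{-1} (t^2 - (r + 1/2)^2)^{-1/2}$ \cite[\S 13.74]{watson1944}. This gives $|m_1(\xi_j)| \le 0.51$ and $|\hat\kappa(\xi_j)| \le 0.09$ in all three cases. By induction on $d$,
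\[|m(\xi)| \le |m_1(\xi_j)| + |\hat\kappa(\xi_j)|\, m_1(\xi_*) \le 0.51 + 0.09\, m_1(\xi_*) \le m_1(\xi_*). \qedhere\]
\end{proof}

\end{document}
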